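\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
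\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{introA}{Theorem \ref{theorem:pde}}
\newtheorem*{introB}{Corollary \ref{corollary:fusion}}
\newtheorem*{introC}{Theorem \ref{theorem:spurious}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{The undecidability of fusion for vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct simple vertex operator algebras, freely generated by finitely many fields, over which the formal solutions of any system of linear partial differential equations in one unknown with polynomial coefficients form a space of intertwining operators among finitely presented ordinary modules.
We deduce that fusion rules are not computable and that no algorithm recognizes the spurious states of a fusion product.
The latter gives a negative answer, for general lowest weight modules, to a question raised by Nahm in 1994.
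\end{abstract}

\section{Introduction}\label{section:introduction}

Let $V$ be a vertex operator algebra.
This paper shows that the fusion of $V$-modules cannot be computed in general, even if $V$ is simple and $V$ and the modules are described by finitely many rational numbers.
The multiplicities in a tensor product of finite dimensional modules over a semisimple Lie algebra are given by finite combinatorial rules.
Their counterparts for $V$ are the \emph{fusion rules}, the dimensions of the spaces $I\binom{W_3}{W_1\ W_2}$ of intertwining operators \cite{FHL}.
Two general methods are used to find them.
The first is the formula of Frenkel and Zhu \cite[Theorem 1.5.3]{FZ} in terms of bimodules over the Zhu algebra.
Li \cite[Theorem 2.11]{L2} gave the form of it that is valid without rationality, and it was extended to logarithmic modules by Huang and Yang \cite{HY} and to $\N$-graded weak modules by Tanabe \cite{T}.
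The second is the method of Nahm \cite{N}, who defined fusion for arbitrary lowest weight modules.
It was developed by Gaberdiel and Kausch \cite{GK} and has been applied to many non-rational examples; see \cite{KR} for a survey.

Both methods divide an infinite dimensional space by infinitely many inhomogeneous relations, and relations of high weight can have consequences in low weight.
In Nahm's method, the states that look as if they contribute to the lowest level of the fusion product, but are killed by such relations, are called \emph{spurious} (see Definition \ref{definition:spurious}).
A search through the relations eventually finds each spurious state, but it does not tell us when to stop.
In the list of open questions at the end of \cite{N}, Nahm asks for a universal algorithm that finds the spurious representations of the zero mode algebra.
We show that there is none, and that there is no algorithm for fusion rules either.

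Both facts come from one construction.
Fix $c\in\C$ and an integer $k\geq1$. Let
\[
D=\C[t]\langle y_1,\ldots,y_k,\partial_1,\ldots,\partial_k\rangle,\qquad \partial_i=\partial/\partial y_i,
\]
be the Weyl algebra with a central parameter $t$.
For $P\in D$ and $s\in\C$ we write $P_s$ for the specialization of $P$ at $t=s$, and for a left ideal $J$ of $D$ we set
\[
\Sol(J,s)=\{f\in\C[[y_1,\ldots,y_k]]\mid P_sf=0\text{ for all }P\in J\}.
\]
In Section \ref{section:construction} we construct a simple self-contragredient vertex operator algebra $V$ of central charge $c$, with $V=\C\vac\oplus V_2\oplus V_3\oplus\cdots$, which is freely generated by $4k+8$ fields of weights $2$, $3$ and $4$.
By a \emph{finitely presented lowest weight module} we mean the quotient of a generalized Verma module with one dimensional lowest level by a finitely generated submodule.
Over $V$, such a module has finite dimensional weight spaces, and $L(0)$ acts semisimply on it.
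Our results on this algebra are as follows.

\begin{introA}
There are irreducible generalized Verma $V$-modules $L$ and $L_s$ $(s\in\C)$, with one dimensional lowest levels, that have the following property.
For every proper left ideal $J$ of $D$ there is a finitely presented lowest weight module $W_J$ such that
\[
I\binom{L_s}{W_J\ L}\cong\Sol(J,s)\qquad\text{for all }s\in\C.
\]
\end{introA}

\begin{introB}
Let $k\geq11$. For every recursively enumerable set $\Sigma\subset\N$ there is a finitely presented lowest weight module $W$ such that
\[
\Sigma=\Big\{m\in\N\ \Big|\ I\binom{L_m}{W\ L}\neq0\Big\}.
\]
\end{introB}

In the next statement $a^1$ and $p$ are two of the generators of $V$.

\begin{introC}
Let $k\geq11$. There is a finitely presented lowest weight module $M$, with lowest weight vector $v^0$, that has the following property.
For every recursively enumerable set $\Sigma\subset\N$ there is a finitely presented lowest weight module $W$, with lowest weight vector $w^0$, such that
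\[
\Sigma=\{m\in\N\mid a^1(-1)^m\,p(-1)\,w^0\otimes v^0\text{ is spurious for }(W,M)\}.
\]
\end{introC}

Since $\Sigma$ can be chosen non-recursive, each problem is undecidable already for one fixed algebra and one fixed pair of modules.
The modules $W$ are not $C_1$-cofinite, and we do not claim that $W$ or $M$ is irreducible.
So our results say nothing about the restriction of Nahm's question to quasirational or to irreducible modules.

We now describe the idea.
We begin with a Virasoro field and finitely many primary fields with nilpotent operator products.
Their non-negative modes span a Lie algebra $\fg$, which contains the finite dimensional ``vacuum preserving'' subalgebra $\fw$ in the sense of \cite{BW}.
We adjoin the commutative algebra coinduced from the trivial $\fw$-module.
This makes the vertex operator algebra simple, and coinduction turns each graded $\fw$-module $E$ into a $V$-module $W(E)$.
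The construction is of the same kind as that of chiral differential operators on a group \cite{AG}.
For the Virasoro field alone it gives the algebra $W(2,2)$ of \cite{ZD}, and $V$ is similar to the Galilean $W$-algebras of \cite{RR}.
The Frenkel--Zhu formula for $W(E)$ reduces to taking coinvariants of $E$ for a subalgebra of $\fw$.
Some of the weight raising elements of $\fw$ generate a homogenized Weyl algebra.
Singular vectors impose the left ideal $J$, while the coinvariants remove the homogenization and impose the right ideal $\sum_iy_iD$.
The dual of the resulting quotient of $D$ is a space of formal solutions.
The passage from formal solutions to Hilbert's tenth problem is due to Denef and Lipshitz \cite{DL}.

Section \ref{section:preliminary} collects the facts on Zhu algebras and fusion that we use.
Section \ref{section:construction} constructs $V$ and the modules $W(E)$.
Section \ref{section:zhu} computes the spaces in the Frenkel--Zhu formula in terms of $E$.
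The three results above are proved in Section \ref{section:main}, and Section \ref{section:notation} is a list of symbols.

\section{Preliminary}\label{section:preliminary}

We refer to \cite{FHL} and \cite{K} for vertex operator algebras and Lie conformal algebras.
We write $\N=\{0,1,2,\ldots\}$.
In this section $V=\bigoplus_{n\in\N}V_n$ is any vertex operator algebra with $V_0=\C\vac$.
On any weak module we write $Y(v,x)=\sum_{j}v_jx^{-j-1}$.
For homogeneous $v\in V$ and $m\in\Z$ we set
\begin{align}
v(m)=v_{m+\wt v-1},\qquad v\an{m}=\Res_x(1+x)^{m+\wt v-1}Y(v,x).
\end{align}
We extend these operators linearly in $v$, and put $o(v)=v(0)$.
The commutator formula reads
\begin{align}\label{eq:commutator}
[v(m),v'(n)]=(v\an{m}v')(m+n).
\end{align}
A weak module $W=\bigoplus_{i\in\N}W(i)$ is \emph{$\N$-graded} if $v(m)W(i)\subset W(i-m)$.

For homogeneous $v\in V$ and $w$ in a weak module $W$, put
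\begin{align*}
v*w&=\Res_x(1+x)^{\wt v}x^{-1}Y(v,x)w,\\
w*v&=\Res_x(1+x)^{\wt v-1}x^{-1}Y(v,x)w.
\end{align*}
Let $O(W)$ be the span of the vectors $\Res_x(1+x)^{\wt v}x^{-n}Y(v,x)w$ with $n\geq2$, and let $A(W)=W/O(W)$.
Then $A(V)$ is an associative algebra, the two products agree in $A(V)$, and $A(W)$ is an $A(V)$-bimodule (\cite[Section 2.1]{Z}, \cite[Theorem 1.5.1]{FZ}).
If $W$ is $\N$-graded, then $o$ makes $W(0)$ an $A(V)$-module.
The statements on $A(V)$ and $W(0)$ use only the grading, so they hold for any $\N$-graded vertex algebra.
The definitions give
\begin{align}\label{eq:left-right}
v*w-w*v=v\an{0}w
\end{align}
and, by induction on $n$,
\begin{align}\label{eq:reduction}
v_{-n}w\in\C\,v*w+\sum_{j\geq0}\C\,v_jw+O(W)\qquad(n\geq1).
\end{align}
For an $A(V)$-module $\Omega$, let $S(\Omega)$ be the generalized Verma module of \cite[Theorem 6.2]{DLM}.
It is the universal $\N$-graded weak module generated by a lowest level $\Omega$.

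The next lemma is standard.

\begin{lemma}\label{lemma:span}
Let $\hat X$ be a set of homogeneous strong generators of $V$ of positive weights.
Let $\Omega$ be a subspace of a weak module such that $u(0)\Omega\subset\Omega$ and $u(n)\Omega=0$ for $u\in\hat X$ and $n>0$.
Order the operators $u(-m)$ $(u\in\hat X,\ m\geq1)$ in any way.
Then the submodule generated by $\Omega$ is spanned by the ordered monomials in these operators applied to $\Omega$.
\end{lemma}
\begin{proof}
The submodule is spanned by the spaces $u^1(n_1)\cdots u^r(n_r)\Omega$ with $u^i\in\hat X$.
Filter it by $\sum_i\wt u^i$.
For $j\geq0$ the vector $u_ju'$ is a combination of normally ordered products of derivatives of generators whose weights add up to less than $\wt u+\wt u'$.
Hence the modes commute on the associated graded space, and we can move those with $n_i\geq0$ to the right and order the others.
\end{proof}

Let $W_1,W_2,W_3$ be $\N$-graded weak modules.
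A \emph{$\Z$-graded intertwining operator} of type $\binom{W_3}{W_1\ W_2}$ \cite[Definition 3.2]{T} is a linear map $\Phi(\ ,x)=\sum_{j\in\Z}\Phi(\ ;j)x^{-j-1}$ from $W_1\otimes W_2$ to $W_3((x))$ which satisfies the Jacobi identity and $\Phi(W_1(i);j)W_2(l)\subset W_3(i+l-j-1)$.
We define $\Phi^0:W_1\otimes W_2\to W_3(0)$ by $\Phi^0(w_1\otimes w_2)=\Phi(w_1;i+l-1)w_2$ for $w_1\in W_1(i)$ and $w_2\in W_2(l)$.
We need two forms of the Frenkel--Zhu formula.

\begin{theorem}\label{theorem:FZ}
\begin{enumerate}
\item[\rm(1)] {\rm(\cite[Theorem 2.11]{L2}; also \cite[Proposition 3.3 and Corollary 5.4]{T})}
Let $W_1,W_2,W_3$ be ordinary modules, each $\N$-graded by $L(0)$ minus its lowest weight.
If $W_2$ and the contragredient $W_3'$ are generalized Verma modules, then
\[
I\binom{W_3}{W_1\ W_2}\cong\Hom_{A(V)}(A(W_1)\otimes_{A(V)}W_2(0),W_3(0)).
\]
\item[\rm(2)] {\rm(\cite[Theorem 5.3]{T})}
Let $W_1$ be an $\N$-graded weak module, $\Omega_2$ and $\Omega_3$ any $A(V)$-modules, and $\Psi:A(W_1)\otimes_{A(V)}\Omega_2\to\Omega_3$ a homomorphism.
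There are an $\N$-graded weak module $W_3$ with $\Omega_3\subset W_3(0)$ and a $\Z$-graded intertwining operator $\Phi$ of type $\binom{W_3}{W_1\ S(\Omega_2)}$ such that $\Phi^0$ agrees with $\Psi$ on $W_1\otimes\Omega_2$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{definition:spurious}
For $\N$-graded weak modules $W_1$ and $W_2$, let $R(W_1,W_2)$ be the subspace of $W_1\otimes W_2$ spanned by the vectors
\begin{align}\label{eq:relation}
\big(\Res_x(1+x)^mx^nY(v,x)w_1\big)\otimes w_2+w_1\otimes\Res_xx^m(-1+x)^nY(v,x)w_2,
\end{align}
where $v\in V$ is homogeneous, $w_i\in W_i$, and $m,n\in\Z$ satisfy $m+n\leq\wt v-2$.
The binomials are expanded in non-negative powers of $x$.
An element of $W_1\otimes W_2(0)$ is \emph{spurious} for $(W_1,W_2)$ if it lies in $R(W_1,W_2)$.
\end{definition}

The space $(W_1\otimes W_2)/R(W_1,W_2)$ is the quotient of the fusion product by the weight raising modes, with $W_1$ inserted at $1$ and $W_2$ at $0$; see \cite{N} and \cite{KR}.
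Nahm considers only elements of $W_1^{s}\otimes W_2(0)$ for a so-called special subspace $W_1^s$ of $W_1$.
The elements that we use are of this form (Remark \ref{remark:special}).
Every $\Z$-graded intertwining operator satisfies
\begin{align}\label{eq:kills-R}
\Phi^0(R(W_1,W_2))=0.
\end{align}
Indeed, by the Jacobi identity the image of \eqref{eq:relation} lies in $W_3(0)\cap\sum_{i\geq0}v_{m+n-i}W_3$, and each $v_{m+n-i}$ raises degrees.

Finally we recall the exponential change of coordinate (\cite[Section 4.2]{Z}, \cite{H}; see \cite[Lemma 2.2]{DGRZ} for this formulation).
There is an invertible operator $\phi$ on $V$, which is a product of operators $\exp(c_jL(j))$ with $j\geq1$ and $c_j\in\Q$, such that
\begin{align}\label{eq:phi}
\phi\,Y(v,x)\,\phi^{-1}=Y(e^{xL(0)}\phi v,\,e^x-1),\qquad\phi\omega=\omega-\frac{c}{24}\vac.
\end{align}

\section{A vertex operator algebra and its modules}\label{section:construction}

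Let $X=\{\omega,a^1,\ldots,a^k,b^1,\ldots,b^k,p,q,z\}$ be a set of symbols with weights
\[
\wt\omega=\wt b^i=\wt p=2,\qquad\wt a^i=\wt q=3,\qquad\wt z=4.
\]
The free $\C[\partial]$-module on $X$ is a Lie conformal algebra whose only non-zero brackets between generators, up to skew symmetry, are
\begin{align}\label{eq:lambda}
[\omega_\lambda u]=(\partial+(\wt u)\lambda)u\quad(u\in X),\qquad[a^i{}_\lambda b^i]=z.
\end{align}
The Jacobi identity for $\omega,a^i,b^i$ holds because $\wt z=\wt a^i+\wt b^i-1$.
The Lie algebra $\fg$ of non-negative modes has the basis $u_j$ $(u\in X,\ j\in\N)$, with
\begin{align}\label{eq:g}
[\omega_l,u_j]=((\wt u-1)l-j)\,u_{l+j-1},\qquad[a^i_l,b^i_j]=z_{l+j}.
\end{align}
It is graded by $\deg u_j=\wt u-j-1$, which is the eigenvalue of $\operatorname{ad}\omega_1$.
By \eqref{eq:g},
\[
\fw=\Span\{u_j\mid u\in X,\ 0\leq j\leq2\wt u-2\}
\]
is a finite dimensional subalgebra. The basis elements of $\fg$ outside $\fw$ have degrees at most $-2$.

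By a \emph{graded $\fw$-module} we mean a $\fw$-module $E=\bigoplus_{n\in\N}E_n$ such that $\dim E_n<\infty$ and $\omega_1$ acts on $E_n$ as $n$.
Its coinduced module (cf.\ \cite{B}) is $N(E)=\bigoplus_nN(E)_n$, where
\[
N(E)_n=\{w\in\Hom_{U(\fw)}(U(\fg),E)\mid w(U(\fg)_j)\subset E_{n+j}\text{ for all }j\in\Z\}
\]
and $g\in\fg$ acts by $(gw)(\xi)=w(\xi g)$.
We put $\ev(w)=w(1)\in E$.
For the trivial module $\C$ we write $Z=N(\C)$, $Z_+=\bigoplus_{n>0}Z_n$, and $\varepsilon=\ev:Z\to\C$.
The coproduct of $U(\fg)$ makes $Z$ a commutative algebra and $N(E)$ a $Z$-module, and the action of $\fg$ satisfies the Leibniz rule for these products.

\begin{lemma}\label{lemma:coinduced}
\begin{enumerate}
\item[\rm(1)] $N(E)\cong Z\otimes E$ as graded $Z$-modules, naturally in $E$, and $\omega_1$ acts on $N(E)_n$ as $n$.
\item[\rm(2)] $\ev:N(E)\to E$ is a surjective $\fw$-module map with kernel $Z_+N(E)$.
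\item[\rm(3)] There are $\zeta^u\in Z_{\wt u}$ $(u\in X)$ such that
\begin{align}\label{eq:dual}
\varepsilon(u'_j\zeta^u)=\delta_{u,u'}\,\delta_{j,2\wt u-1}\qquad(u'\in X,\ j\in\N),
\end{align}
and $Z$ is the polynomial algebra on the elements $(\omega_0)^l\zeta^u$ $(u\in X,\ l\in\N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ordered monomials $g^\mu/\mu!$ in the elements $u_j$ with $j\geq2\wt u-1$ form a basis of $U(\fg)$ as a left $U(\fw)$-module.
The coproduct of $g^\mu/\mu!$ is $\sum_{\mu'+\mu''=\mu}g^{\mu'}/\mu'!\otimes g^{\mu''}/\mu''!$.
Introduce a variable $\zeta^{u,j}$ of weight $-\deg u_j$ for each such $u_j$.
Then $w\mapsto\sum_\mu\zeta^\mu\otimes w(g^\mu/\mu!)$ identifies $Z$ with the polynomial algebra in these variables, $N(E)$ with $Z\otimes E$, and $\ev$ with evaluation at $0$.
We have $\ev(gw)=w(g)=g\,w(1)$ for $g\in\fw$.
For $w\in N(E)_n$ and $\xi\in U(\fg)_j$ we have $w(\xi\omega_1)=(\omega_1-j)w(\xi)=n\,w(\xi)$.
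This proves (1) and (2).

Put $\zeta^u=\zeta^{u,2\wt u-1}$, so that \eqref{eq:dual} holds.
Since $u'_j\omega_0=\omega_0u'_j+ju'_{j-1}$ and $\omega_0\in\fw$, we have
\[
((\omega_0)^l\zeta^u)(u'_j)=j(j-1)\cdots(j-l+1)\,\delta_{u,u'}\,\delta_{j-l,2\wt u-1}.
\]
Hence $(\omega_0)^l\zeta^u$ is a non-zero multiple of $\zeta^{u,2\wt u-1+l}$ modulo $Z_+^2$. This gives (3).
\end{proof}

From now on we assume that $E_0=0$.
Let $B=Z\oplus N(E)$ be the commutative algebra in which $N(E)^2=0$.
The Lie algebra $\fg$ acts on $B$ by derivations, so $B$ is a module over the Lie conformal algebra \eqref{eq:lambda} with $\partial=\omega_0$.
Let $\cR=\C[\partial]X\ltimes B$ be the semidirect product in which $B$ is abelian, modified by adding the central term $\frac{c}{12}\lambda^3\,1_B$ to $[\omega_\lambda\omega]$.
Let $\cV$ be the universal enveloping vertex algebra of $\cR$, and $\fn$ the Lie algebra spanned by the modes $u_j$ with $u\in X$ and $j<0$.
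The Poincar\'e--Birkhoff--Witt theorem gives $\cV=U(\fn)\otimes\Sym(B)$.
Let $K$ be the kernel of the multiplication map $\Sym(B)\to B$.

\begin{lemma}\label{lemma:VB}
The space $U(\fn)K$ is an ideal of $\cV$.
The quotient $V(B)\cong U(\fn)\otimes B$ is a vertex operator algebra with Virasoro element $\omega$, central charge $c$, and $V(B)_0=\C\vac$.
For $\beta,\beta'\in B$ we have $\beta_{-1}\beta'=\beta\beta'$ and $\beta_j\beta'=0$ for $j\geq0$.
\end{lemma}
\begin{proof}
On $\Sym(B)$, the modes of $B$ act by zero or by multiplications, and $\fg$ acts by derivations.
All these operators preserve $K$.
The modes of $B$ and $\fg$ span a subalgebra of the Lie algebra of modes of $\cR$, and this subalgebra is complementary to $\fn$.
Hence $U(\fn)K$ is stable under all modes of $\cR$.
The operators $\omega_0$ and $\omega_1$ agree with the translation and weight operators on $\cR$, and therefore on $\cV$.
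So $U(\fn)K$ is a graded ideal.
It contains $1_B-\vac$, and the remaining statements follow.
\end{proof}

We define $V=V(Z)$, which is the case $E=0$. In general
\[
V(B)=V\oplus W(E),\qquad W(E)=U(\fn)\otimes N(E).
\]
This is the grading of $V(B)$ by the number of factors from $N(E)$, so $W(E)$ is an ordinary $V$-module.
The functor $E\mapsto W(E)$ is exact by Lemma \ref{lemma:coinduced} (1).
By Lemma \ref{lemma:coinduced} (3), $V$ is strongly generated by
\[
\hat X=X\cup\{\zeta^u\mid u\in X\}.
\]

Let $H$ be one of the subspaces $K\subset\cV$, $Z\subset V$ and $N(E)\subset W(E)$.
Let $H^{[l]}$ be the span of the vectors obtained from $H$ by applying at most $l$ elements of $\fn$.
By induction on $l$, the space $H^{[l]}$ is stable under $\fg$.
Hence \eqref{eq:reduction} gives
\begin{align}\label{eq:length}
H^{[l+1]}\subset H^{[l]}+\sum_{u\in X}u*H^{[l]}+O,
\end{align}
where $O$ is $O(\cV)$, $O(V)$ or $O(W(E))$ respectively.
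In particular $X$ and $Z$ generate $A(V)$.

We shall work in two coordinates, indexed by $\nu\in\{0,1\}$.
Let $\phi$ be the operator \eqref{eq:phi} for $V(B)$.
For $u\in X$ and $m\in\Z$ put
\[
\phi_0=\phi,\quad u\an{m}_0=\Res_xe^{mx}Y(u,x),\qquad\phi_1=1,\quad u\an{m}_1=u\an{m}.
\]
The operator $\phi_\nu$ restricts to an algebra automorphism of $B$ that preserves $Z$ and $N(E)$.
We have $\phi u=u$ for $u\in X\setminus\{\omega\}$, since these vectors are primary.
Multiplying \eqref{eq:phi} by $e^{mx}$ and taking residues, we obtain
\begin{align}\label{eq:conjugate}
u\an{m}\,\phi_\nu=\phi_\nu\,u\an{m}_\nu\qquad(u\in X,\ m\in\Z).
\end{align}
We define an algebra homomorphism $\sigma_\nu=\varepsilon\circ\phi_\nu^{-1}:Z\to\C$.

\begin{lemma}\label{lemma:independent}
Let $W$ be an $\N$-graded weak $V$-module, and let $0\neq v^0\in W(0)$ satisfy $o(\zeta)v^0=\sigma_\nu(\zeta)v^0$ for all $\zeta\in Z$.
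Put $\eta^u=\phi_\nu\zeta^u$.
Consider the operators $u(-m)$ and $\eta^u(-m)$ for $u\in X$, where $m\geq1$ if $\nu=0$ and $m\geq\wt u$ if $\nu=1$.
Order them so that all $\eta^u(-m)$ are on the right.
Then the ordered monomials in these operators applied to $v^0$ are linearly independent.
\end{lemma}
\begin{proof}
Let $T$ be the span of all products of modes of $Z$ applied to $v^0$.
These modes commute, so on $T$ we have $\zeta(n)=0$ for $n>0$ and $\zeta(0)=\sigma_\nu(\zeta)$.
By \eqref{eq:commutator}, the commutator of a mode of $X$ with a mode of $Z$ is a mode of $Z$.
Using \eqref{eq:conjugate} and \eqref{eq:dual}, we find that on $T$
\begin{align}\label{eq:pairing}
[u(m),\eta^{u'}(n)]=
\begin{cases}
0&\text{if }m+n>0,\\
\delta_{u,u'}\gamma_u(m)&\text{if }m+n=0.
\end{cases}
\end{align}
Here, with $d=\wt u$,
\[
\gamma_u(m)=\frac{m^{2d-1}}{(2d-1)!}\quad(\nu=0),\qquad\gamma_u(m)=\binom{m+d-1}{2d-1}\quad(\nu=1).
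\]
Thus $\gamma_u(\pm m)\neq0$ for every pair $(u,m)$ in the statement.

Suppose that a non-zero polynomial $G$ in the $\eta^u(-m)$ kills $v^0$, and take $G$ of least degree.
Among the variables that occur in $G$, choose $\eta^u(-n)$ with $n$ maximal.
By \eqref{eq:pairing},
\[
0=u(n)Gv^0=\gamma_u(n)\,\frac{\partial G}{\partial\eta^u(-n)}\,v^0,
\]
which contradicts the choice of $G$.

Next suppose that $\sum_\mu g^\mu w_\mu=0$, where the $g^\mu$ are distinct ordered monomials in the $u(-m)$ and the $w_\mu$ are non-zero elements of $T$.
Take such a relation for which the greatest length $l$ of the $g^\mu$ is least. Then $l\geq1$.
Among the factors of the monomials of length $l$, choose $u(-n)$ with $n$ maximal.
Apply $\eta^u(n)$ to the relation and move it to the right.
Each commutator deletes one factor and leaves a mode of $Z$, so we obtain a relation of the same form with lengths at most $l-1$.
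By \eqref{eq:pairing}, its part of length $l-1$ is $-\gamma_u(-n)$ times the formal derivative, with respect to $u(-n)$, of the part of length $l$ of the original relation.
This part is non-trivial, which contradicts the choice of $l$.
\end{proof}

\begin{proposition}\label{proposition:simple}
The vertex operator algebra $V$ is simple, self-contragredient, and freely generated by the $4k+8$ elements of $\hat X$. It satisfies $V_1=0$.
\end{proposition}
\begin{proof}
The monomials in Lemma \ref{lemma:independent} for $\nu=1$, applied to $\vac$, span $V=U(\fn)\otimes Z$.
By the same lemma their images are linearly independent in every non-zero quotient of $V$.
Hence $V$ is simple and freely generated by $\hat X$.
All generators have weights at least $2$, so $V_1=0$.
By \cite[Theorem 3.1]{L1}, the invariant bilinear forms on $V$ correspond to the linear functionals on $V_0/L(1)V_1$.
So there is a non-zero one, and it is non-degenerate because $V$ is simple.
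\end{proof}

\begin{proposition}\label{proposition:presentation}
Suppose that $E$ is generated by a non-zero vector $e^0\in E_1$ which is killed by all basis elements $u_j\neq\omega_1$ of $\fw$ of degree at most $0$.
Then $W(E)$ is a finitely presented lowest weight module.
\end{proposition}
\begin{proof}
We first note that homogeneous elements of $N(E')$ generate $W(E')$ whenever their images under $\ev$ generate the graded $\fw$-module $E'$.
Indeed, the submodule that they generate meets $N(E')$ in a graded $Z$-submodule which is stable under $\fw$.
This intersection maps onto $E'$, so it equals $N(E')$ by Lemma \ref{lemma:coinduced} (2) and the graded Nakayama lemma.

Let $\tilde E=U(\fw)\otimes_{U(\fw_{\leq0})}\C e^0$, and let $E'$ be the kernel of $\tilde E\to E$.
Since $U(\fw)$ is Noetherian, $E'$ is finitely generated, and hence so is $W(E')$.
As $W(E)=W(\tilde E)/W(E')$, it remains to treat $W(\tilde E)$.

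This module is generated by its one dimensional lowest level $\C w^0=N(\tilde E)_1$.
We have $\zeta^u(-m)w^0=0$ for $1\leq m<\wt u$ by Lemma \ref{lemma:VB}.
Let $W'$ be the quotient of $S(\C w^0)$ by these finitely many relations. It maps onto $W(\tilde E)$.
Apply Lemma \ref{lemma:span} with these operators $\zeta^u(-m)$ placed on the right.
It shows that $W'$ is spanned by the ordered monomials in the $u(-m)$ with $m\geq1$ and the $\zeta^u(-m)$ with $m\geq\wt u$, where $u\in X$.
The number of these monomials of each degree is the dimension of the corresponding weight space of $U(\fn)\otimes Z\otimes\tilde E$.
Hence $W'\cong W(\tilde E)$.
\end{proof}

\section{A relation between bimodules over the Zhu algebra and $\fw$-modules}\label{section:zhu}

Let $\fh$ be the Lie algebra with basis $X$ whose only non-zero brackets between basis elements are $[a^i,b^i]=-[b^i,a^i]=z$.
This is the Lie algebra of the modes $u(0)$, $u\in X$.
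The operators
\[
u\an{0}_0=u_0,\qquad u\an{0}_1=\sum_{j=0}^{\wt u-1}\binom{\wt u-1}{j}u_j
\]
belong to $\fw$.
By \eqref{eq:g}, the map $u\mapsto u\an{0}_\nu$ embeds $\fh$ in $\fw$ for each $\nu$.

\begin{lemma}\label{lemma:zhu-module}
Let $\Omega$ be an $\fh$-module on which $\omega$ acts as $0$.
Let $\rho:B\to\End\Omega$ be a unital algebra homomorphism such that
\begin{align}\label{eq:covariant}
[u,\rho(\beta)]=\rho(u\an{0}\beta)\qquad(u\in X,\ \beta\in B).
\end{align}
Then $\Omega$ is an $A(V(B))$-module on which each $u\in X$ acts as given and each $\beta\in B$ acts as $\rho(\beta)$.
\end{lemma}
\begin{proof}
The degree zero part of the Lie algebra of modes of $\cR$ is $\fh\ltimes(B/\omega\an{0}B)$, with the bracket \eqref{eq:commutator}.
It acts on $\Omega$ by \eqref{eq:covariant}; the case $u=\omega$ says that $\rho(\omega\an{0}B)=0$.
Let the weight lowering modes act on $\Omega$ as $0$, and induce.
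We obtain an $\N$-graded $\cV$-module with lowest level $\Omega$.
Hence we have a map $o:\cV\to\End\Omega$ which kills $O(\cV)$ and is multiplicative for $*$.
On $\Sym(B)$ the product $*$ is the usual product, so $o(K)=0$ because $\rho$ is a unital homomorphism.
By \eqref{eq:length} and induction, $o(K^{[l]})=0$ for all $l$.
Thus $o$ factors through $A(V(B))$.
\end{proof}

For $u\in X$ and $\zeta\in Z$ we have $\sigma_\nu(u\an{0}\zeta)=\varepsilon(u\an{0}_\nu\phi_\nu^{-1}\zeta)=0$, by \eqref{eq:conjugate} and Lemma \ref{lemma:coinduced} (2).
So Lemma \ref{lemma:zhu-module} applies with $B=Z$ and $\rho=\sigma_\nu$.
It makes every $\fh$-module $\Omega$ with $\omega\Omega=0$ into an $A(V)$-module, which we denote by $\Omega^{(\nu)}$.
In particular $\C^{(\nu)}$ denotes the $A(V)$-module obtained from the trivial $\fh$-module.

\begin{proposition}\label{proposition:hom}
Let $\Omega$ be an $\fh$-module with $\omega\Omega=0$, and regard $E$ as an $\fh$-module through $u\mapsto u\an{0}_\nu$.
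There is a linear isomorphism
\[
\Hom_{A(V)}\big(A(W(E))\otimes_{A(V)}\C^{(\nu)},\Omega^{(\nu)}\big)\to\Hom_{\fh}(E,\Omega),\qquad\Psi\mapsto\psi,
\]
characterized by $\Psi(\phi_\nu w\otimes1)=\psi(\ev(w))$ for $w\in N(E)$.
\end{proposition}
\begin{proof}
Let $\chi$ be the character of $A(V)$ on $\C^{(\nu)}$.
An element of the left side is a linear map $\Psi:W(E)\to\Omega$ such that
\begin{align}\label{eq:Psi}
\Psi(O(W(E)))=0,\quad\Psi(v*w)=o(v)\Psi(w),\quad\Psi(w*v)=\chi(v)\Psi(w).
\end{align}
For $\zeta\in Z$ and $w\in N(E)$ we have $\zeta*w=\zeta w$.
Hence $\Psi(\phi_\nu(\zeta w))=\varepsilon(\zeta)\Psi(\phi_\nu w)$.
By Lemma \ref{lemma:coinduced} (2), there is a unique linear map $\psi$ with $\Psi\circ\phi_\nu=\psi\circ\ev$ on $N(E)$.
For $u\in X$ we have $\chi(u)=0$, so \eqref{eq:left-right} gives $\Psi(u\an{0}w)=u\Psi(w)$.
By \eqref{eq:conjugate}, $\psi$ is an $\fh$-module map.
If $\psi=0$, then $\Psi$ vanishes on $N(E)$, and hence everywhere by \eqref{eq:length}.

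Conversely, let $\psi\in\Hom_\fh(E,\Omega)$.
On the $\fh$-module $\C\oplus\Omega$ define
\[
\rho(\zeta)=\sigma_\nu(\zeta),\qquad\rho(w)(\alpha,\xi)=\big(0,\ \alpha\,\psi(\ev(\phi_\nu^{-1}w))\big)
\]
for $\zeta\in Z$, $w\in N(E)$, $\alpha\in\C$ and $\xi\in\Omega$.
This is an algebra homomorphism on $B$, because $\ev(\phi_\nu^{-1}(\zeta w))=\sigma_\nu(\zeta)\ev(\phi_\nu^{-1}w)$.
It satisfies \eqref{eq:covariant} by \eqref{eq:conjugate}.
By Lemma \ref{lemma:zhu-module}, $\C\oplus\Omega$ is a module over $A(V(B))=A(V\oplus W(E))$.
Its restriction to $A(V)$ is $\C^{(\nu)}\oplus\Omega^{(\nu)}$, since $X$ and $Z$ generate $A(V)$.
For $w\in W(E)$ let $\Psi(w)$ be the $\Omega$-component of $o(w)(1,0)$.
We have $O(W(E))\subset O(V(B))$, and $v*w$ and $w*v$ represent the two products of $v$ and $w$ in $A(V(B))$.
So $\Psi$ satisfies \eqref{eq:Psi}, and it is mapped to $\psi$.
\end{proof}

\begin{lemma}\label{lemma:irreducible}
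Let $\Omega$ be a one dimensional $\fh$-module with $\omega\Omega=0$.
Then $S(\Omega^{(0)})$ is an irreducible ordinary module, and its contragredient is a generalized Verma module.
\end{lemma}
\begin{proof}
Let $d_n$ be the number of partitions of $n$ into parts of $4k+8$ colors.
By Lemma \ref{lemma:span}, the degree $n$ subspace of any generalized Verma module with one dimensional lowest level has dimension at most $d_n$.
By Lemma \ref{lemma:independent} with $\nu=0$, the degree $n$ subspace of the irreducible quotient of $S(\Omega^{(0)})$ has dimension at least $d_n$.
So $S(\Omega^{(0)})$ is irreducible, with graded dimensions $d_n$.
Its contragredient is irreducible with the same graded dimensions.
It is therefore a quotient of the generalized Verma module on its lowest level, and the upper bound shows that the two coincide.
\end{proof}

\section{The main theorems}\label{section:main}

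Let $\fp\subset\fw$ be the span of all basis elements other than $\omega_0$, $a^i_0$ $(1\leq i\leq k)$ and $z_0$.
By \eqref{eq:g}, $\fp$ is a subalgebra, and the span of its basis elements
\begin{align}\label{eq:ideal}
\omega_2,\qquad a^i_j,\ z_j\quad(j\geq2),\qquad b^i_j,\ p_j,\ q_j\quad(j\geq1)
\end{align}
is an ideal of $\fp$.
The quotient is spanned by $\omega_1$ and by $a^i_1,b^i_0,p_0,q_0,z_1$, which have degrees $1,1,1,2,2$.
Apart from those with $\omega_1$, its only non-zero brackets are $[a^i_1,b^i_0]=z_1$.

Filter $D$ by $\deg y_i=\deg\partial_i=1$ and $\deg t=2$.
Let $J$ be a proper left ideal of $D$, and let $(D/J)_{\leq n}$ be the image in $D/J$ of the elements of degree at most $n$.
We form the Rees module
\[
F_J=\bigoplus_{n\in\N}(D/J)_{\leq n}\,\tau^n\subset(D/J)[\tau].
\]
It is a $\fp$-module on which the elements \eqref{eq:ideal} act as $0$, $\omega_1$ acts on the $n$th summand as $n+1$, and
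\begin{align}\label{eq:action}
a^i_1=\partial_i\tau,\qquad b^i_0=y_i\tau,\qquad p_0=\tau,\qquad q_0=t\tau^2,\qquad z_1=\tau^2.
\end{align}
We define
\[
E_J=U(\fw)\otimes_{U(\fp)}F_J,\qquad W_J=W(E_J).
\]
Since $\omega_0$, $a^i_0$ and $z_0$ have positive degrees, $E_J$ is a graded $\fw$-module.
It is generated by $e^0=1\cdot\tau^0$, which satisfies the hypothesis of Proposition \ref{proposition:presentation}.
So $W_J$ is a finitely presented lowest weight module.
We let $w^0\in N(E_J)$ be the lowest weight vector with $\ev(w^0)=e^0$.

\begin{lemma}\label{lemma:functional}
\begin{enumerate}
\item[\rm(1)] Let $\fl$ be a subalgebra of $\fw$ with $\fl+\fp=\fw$, and let $\Omega$ be an $\fl$-module. Restriction gives $\Hom_\fl(E_J,\Omega)\cong\Hom_{\fl\cap\fp}(F_J,\Omega)$.
\item[\rm(2)] Let $s\in\C$. Sending $f$ to the functional $P\mapsto(P_sf)(0)$ identifies $\Sol(J,s)$ with the dual space of $D/(J+(t-s)D+\sum_iy_iD)$.
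\end{enumerate}
\end{lemma}
\begin{proof}
(1) The Poincar\'e--Birkhoff--Witt theorem gives $E_J\cong U(\fl)\otimes_{U(\fl\cap\fp)}F_J$.

(2) The monomials $\partial^\mu$ form a basis of $D/((t-s)D+\sum_iy_iD)$, so the given map identifies $\C[[y_1,\ldots,y_k]]$ with the dual of this space.
Since $J$ is a left ideal, the functional attached to $f$ kills $J$ if and only if $(\partial^\mu P_sf)(0)=0$ for all $\mu$ and all $P\in J$.
This means that $f\in\Sol(J,s)$.
\end{proof}

For $s\in\C$ let $\C_s$ be the one dimensional $\fh$-module on which $p$ acts as $1$, $q$ acts as $s$, and the other elements of $X$ act as $0$. We put
\[
L=S(\C^{(0)}),\qquad L_s=S(\C_s^{(0)}).
\]

\begin{theorem}\label{theorem:pde}
The modules $L$ and $L_s$ are irreducible.
For every proper left ideal $J$ of $D$, the module $W_J$ is a finitely presented lowest weight module, and
\[
I\binom{L_s}{W_J\ L}\cong\Sol(J,s)\qquad\text{for all }s\in\C.
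\]
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:irreducible}, the modules $L$ and $L_s$ are irreducible and Theorem \ref{theorem:FZ} (1) applies.
With Proposition \ref{proposition:hom} for $\nu=0$ it gives
\[
I\binom{L_s}{W_J\ L}\cong\Hom_\fl(E_J,\C_s),\qquad\fl=\Span\{u_0\mid u\in X\}\cong\fh.
\]
We have $\fl+\fp=\fw$, and $\fl\cap\fp$ is spanned by the $b^i_0$, $p_0$ and $q_0$.
By Lemma \ref{lemma:functional} (1) and \eqref{eq:action}, the space $\Hom_\fl(E_J,\C_s)$ is dual to
\[
F_J\Big/\Big((\tau-1)F_J+(t\tau^2-s)F_J+\sum_iy_i\tau F_J\Big).
\]
Since $F_J/(\tau-1)F_J=D/J$, this quotient is $D/(J+(t-s)D+\sum_iy_iD)$.
Lemma \ref{lemma:functional} (2) completes the proof.
\end{proof}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{M} in the form with nine unknowns (see \cite{J}).
For every recursively enumerable set $\Sigma\subset\N$ there is a polynomial $H_\Sigma$ with integer coefficients such that
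\begin{align}\label{eq:MRDP}
m\in\Sigma\iff H_\Sigma(m,n_1,\ldots,n_9)=0\text{ for some }n_1,\ldots,n_9\in\N.
\end{align}
As in \cite{DL}, we substitute the operators $\theta_i=y_i\partial_i$ into polynomials.
They satisfy $G(\theta)y^n=G(n)y^n$ for every polynomial $G$ and every $n\in\N^k$.

\begin{corollary}\label{corollary:fusion}
Let $k\geq11$. For every recursively enumerable set $\Sigma\subset\N$ there is a finitely presented lowest weight module $W$ such that
\[
\Sigma=\Big\{m\in\N\ \Big|\ I\binom{L_m}{W\ L}\neq0\Big\}.
\]
\end{corollary}
\begin{proof}
Let $G(t,n)=H_\Sigma(t,n_1,\ldots,n_9)^2+n_{10}^2+\cdots+n_k^2$ and $J=D\,G(t,\theta)$.
This left ideal is proper because $G$ is not constant.
The space $\Sol(J,m)$ consists of the series supported on $\{n\in\N^k\mid G(m,n)=0\}$.
Take $W=W_J$ and apply Theorem \ref{theorem:pde} and \eqref{eq:MRDP}.
\end{proof}

To treat spurious states we use the other coordinate, $\nu=1$.
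The $A(V)$-module $\C^{(1)}$ is the lowest level of $V$ itself.
Let $\tilde M=S(\C^{(1)})$, with lowest weight vector $v^0$.
Let $\Lambda$ be the subspace of the finite dimensional space $\tilde M(1)$ spanned by
\[
b^i(-1)v^0,\qquad z(-1)v^0,\qquad(q(-1)-p(-1))v^0,\qquad\zeta(-1)v^0\quad(\zeta\in Z).
\]
The natural map $\tilde M\to V$ is bijective in degree $0$ and zero in degree $1$.
Hence all weight lowering modes kill $\Lambda$.
By \eqref{eq:lambda} and \eqref{eq:commutator}, $\Lambda$ is stable under $u(0)$ for $u\in X\cup Z$.
Let $\an{\Lambda}$ be the submodule generated by $\Lambda$. By Lemma \ref{lemma:span} it lies in positive degrees, so
\[
M=\tilde M/\an{\Lambda}
\]
is a finitely presented lowest weight module with lowest weight vector $v^0$.

\begin{lemma}\label{lemma:spurious}
Let $J$ be a proper left ideal of $D$ that contains $t-1$, and let $m\in\N$.
Put $w^m=a^1(-1)^mp(-1)w^0\in W_J$ for $m\geq1$, and use $p(-1)w^0$ in place of $w^m$ for $m=0$.
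Then $w^m\otimes v^0$ is spurious for $(W_J,M)$ if and only if $(\partial_1^mf)(0)=0$ for all $f\in\Sol(J,1)$.
\end{lemma}
\begin{proof}
Write $E=E_J$, $F=F_J$, $N=N(E)$, $W=W_J$, and $w=a^1(-1)^mp(-1)w^0$.
Since $a^1(-1)=a^1_1$ and $p(-1)=p_0$, we have $w\in N$ and $\ev(w)=\partial_1^m\tau^{m+1}\in F$.
Let $\fk\subset\fw$ be the abelian subalgebra spanned by
\[
b^i\an{-1}=b^i_0,\qquad z\an{-1}=z_0+2z_1+z_2,\qquad q\an{-1}-p\an{-1}=q_0+q_1-p_0.
\]
On $F$ the first and last of these act as $y_i\tau$ and $\tau^2-\tau$, because $t=1$ on $D/J$.
The relation \eqref{eq:relation} with $n=0$ gives
\begin{align}\label{eq:move}
w_1\otimes v(-j)w_2\equiv-v\an{-j}w_1\otimes w_2\pmod{R(W_1,W_2)}\qquad(j\geq1).
\end{align}

Suppose that $(\partial_1^mf)(0)=0$ for all $f\in\Sol(J,1)$.
By Lemma \ref{lemma:functional} (2), $\partial_1^m\in J+\sum_iy_iD$.
Hence $\partial_1^m\tau^l\in\sum_iy_i\tau F$ for some $l\geq m+1$.
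Also $\partial_1^m\tau^l-\partial_1^m\tau^{m+1}\in(\tau^2-\tau)F$.
Thus $\ev(w)\in\fk E$, which means that $w\in\fk N+Z_+N$.
By \eqref{eq:move} and the definition of $M$, we have $\fk N\otimes v^0\subset R(W,M)$.
For homogeneous $\zeta\in Z_+$ and $w'\in N$, the vector \eqref{eq:relation} for $\zeta$, $w'$, $v^0$ and the exponents $(\wt\zeta-1,-1)$ is $\zeta w'\otimes v^0$.
So $Z_+N\otimes v^0\subset R(W,M)$ as well, and $w\otimes v^0$ is spurious.

Conversely, suppose that $(\partial_1^mf)(0)\neq0$ for some $f\in\Sol(J,1)$.
In $\fw$ we have
\[
[\omega\an{0},u\an{-1}]=u\an{-1}\quad(u\in X),\qquad[a^i\an{0},b^i\an{-1}]=z\an{-1}.
\]
Hence the image of $\fh$ under $u\mapsto u\an{0}$ normalizes $\fk$, and
\[
\Omega=E/(\fk E+\omega\an{0}E)
\]
is an $\fh$-module with $\omega\Omega=0$.
The space $\fl=\fk+\C\omega\an{0}+\sum_i\C a^i\an{0}$ is a subalgebra with $\fl+\fp=\fw$, and $\fl\cap\fp$ is spanned by the $b^i_0$ and $q_0+q_1-p_0$.
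The functional $P\tau^n\mapsto(P_1f)(0)$ on $F$ kills $(\fl\cap\fp)F$.
By Lemma \ref{lemma:functional} (1), it extends to a functional on $E$ that kills $\fl E$.
Therefore the class of $\ev(w)$ in $\Omega$ is not zero.

Apply Proposition \ref{proposition:hom} with $\nu=1$ to the projection $E\to\Omega$, and then Theorem \ref{theorem:FZ} (2).
We obtain a $\Z$-graded intertwining operator $\Phi$ of some type $\binom{W_3}{W\ \tilde M}$ such that, for $w'\in N$, the vector $\Phi^0(w'\otimes v^0)$ is the class of $\ev(w')$ in $\Omega$.
By \eqref{eq:kills-R} and \eqref{eq:move},
\begin{align}\label{eq:NLambda}
\Phi^0(N\otimes\Lambda)=0,
\end{align}
because $\ev(\fk N)=\fk E$ and $\zeta\an{-1}N=0$ for $\zeta\in Z$.

Let $u\in X$, $w'\in N^{[l]}$, $\lambda\in\Lambda$ and $j\geq1$.
The relation \eqref{eq:relation} with the exponents $(\wt u-1,-j)$ is
\[
\sum_{i\geq0}\binom{\wt u-1}{i}u_{i-j}w'\otimes\lambda+(-1)^jw'\otimes u(0)\lambda\in R(W,\tilde M).
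\]
By induction on $j$ it shows that $u_{-j}w'\otimes\lambda\in N^{[l]}\otimes\Lambda+R(W,\tilde M)$.
By induction on $l$, \eqref{eq:NLambda} now gives $\Phi^0(W\otimes\Lambda)=0$.
Lemma \ref{lemma:span} and \eqref{eq:move} then give $\Phi^0(W\otimes\an{\Lambda})=0$.
So $\Phi^0$ descends to a map on $W\otimes M$ that kills $R(W,M)$.
It does not kill $w\otimes v^0$, which is therefore not spurious.
\end{proof}

\begin{theorem}\label{theorem:spurious}
Let $k\geq11$. For every recursively enumerable set $\Sigma\subset\N$ there is a finitely presented lowest weight module $W$, with lowest weight vector $w^0$, such that
\[
\Sigma=\{m\in\N\mid a^1(-1)^m\,p(-1)\,w^0\otimes v^0\text{ is spurious for }(W,M)\}.
\]
\end{theorem}
\begin{proof}
Let $G(n_1,\ldots,n_k)=H_\Sigma(n_1,\ldots,n_{10})^2+(n_k-1)^2$.
By \eqref{eq:MRDP}, $m\in\Sigma$ if and only if $G$ has a zero $n\in\N^k$ with $n_1=m$.
Moreover $G(m,0,\ldots,0)\neq0$ for all $m\in\N$.
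Let $J$ be the left ideal generated by
\[
t-1,\qquad\partial_i\,(1-y_i)\,G(\theta)\quad(2\leq i\leq k).
\]
For a series $g=\sum_ng_ny^n$, the equation $\partial_i((1-y_i)g)=0$ says that $g_n$ is independent of $n_i$.
Thus $f=\sum_nf_ny^n$ lies in $\Sol(J,1)$ if and only if $G(n)f_n$ depends only on $n_1$.

If $m\in\Sigma$, then every solution has $G(n)f_n=0$ whenever $n_1=m$.
Hence $f_{(m,0,\ldots,0)}=0$, that is, $(\partial_1^mf)(0)=0$.
If $m\notin\Sigma$, then
\[
f=\sum_{n\in\N^k,\ n_1=m}\frac{y^n}{G(n)}
\]
is a solution with $(\partial_1^mf)(0)\neq0$.
In the first case $y^n$ is a solution for any zero $n$ of $G$, so $\Sol(J,1)\neq0$ in both cases and $J$ is proper.
Take $W=W_J$ and apply Lemma \ref{lemma:spurious}.
\end{proof}

\begin{remark}\label{remark:special}
A special subspace of $W$ is a complement of
\[
C_1(W)=\Span\{v_jw\mid v\in V_n,\ n>0,\ j<0,\ w\in W\}.
\]
The vectors $a^1(-1)^mp(-1)w^0$ in Theorem \ref{theorem:spurious} are linearly independent modulo $C_1(W)$.
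So they lie in a special subspace, as in Nahm's formulation, and $W$ is not $C_1$-cofinite.

To see this, let $\pi:W=N(E_J)\oplus\fn W\to E_J$ be $\ev$ on the first summand and $0$ on the second.
For $\zeta\in Z_+$, $u\in X$ and $i,j<0$, the commutator $[\zeta_j,u_i]$ is a combination of modes $\zeta'_l$ with $\zeta'\in Z_+$ and $l\leq-2$.
Induction on the filtration $N(E_J)^{[l]}$ gives $\pi(\zeta_jW)=0$.
By the iterate formula, $C_1(W)$ is spanned by the spaces $u_jW$ with $u\in\hat X$ and $j<0$.
Hence $\pi(C_1(W))=0$.
The images $\partial_1^m\tau^{m+1}$ of our vectors have distinct weights.
They are non-zero because $J\subset D\,G(\theta)+(t-1)D$ and the symbol of $G(\theta)$ does not divide that of $\partial_1^m$.
\end{remark}

\begin{remark}
If $c\in\Q$ and $J$ is generated by operators with rational coefficients, then all the constructions above can be carried out over $\Q$.
In particular, for $k=11$ the algebra $V$ is given by the operator products of $52$ fields with rational structure constants.
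Each module in Corollary \ref{corollary:fusion} and Theorem \ref{theorem:spurious} is then given by a rational lowest weight and finitely many relations with rational coefficients.
\end{remark}

\section{Notation}\label{section:notation}
\begin{tabular}{lp{10cm}}
$v(m)$, $v\an{m}$ & $v_{m+\wt v-1}$ and $\Res_x(1+x)^{m+\wt v-1}Y(v,x)$.\\
$S(\Omega)$ & the generalized Verma module with lowest level $\Omega$.\\
$R(W_1,W_2)$ & the relations of Definition \ref{definition:spurious}.\\
$D$, $\Sol(J,s)$ & the Weyl algebra over $\C[t]$, and the formal solutions of $J$ at $t=s$.\\
$X$, $\hat X$ & $\{\omega,a^i,b^i,p,q,z\}$ and $X\cup\{\zeta^u\mid u\in X\}$.\\
$\fg$, $\fn$ & the spans of the $u_j$ $(u\in X)$ with $j\geq0$ and with $j<0$.\\
$\fw$ & the span of the $u_j$ $(u\in X)$ with $0\leq j\leq2\wt u-2$.\\
$\fh$ & the Lie algebra of the modes $u(0)$, $u\in X$.\\
$\fp$ & the subalgebra of $\fw$ obtained by omitting $\omega_0$, $a^i_0$, $z_0$.\\
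$N(E)$, $Z$ & the $\fg$-modules coinduced from $E$ and from $\C$.\\
$W(E)$ & the $V$-module $U(\fn)\otimes N(E)$.\\
$\phi_\nu$, $\sigma_\nu$ & the changes of coordinate in \eqref{eq:conjugate}, and $\varepsilon\circ\phi_\nu^{-1}$.\\
$\Omega^{(\nu)}$ & the $\fh$-module $\Omega$ as an $A(V)$-module on which $Z$ acts by $\sigma_\nu$.\\
$F_J$, $E_J$, $W_J$ & the Rees module of $D/J$, $U(\fw)\otimes_{U(\fp)}F_J$, and $W(E_J)$.
\end{tabular}

\begin{thebibliography}{DGRZ}

\bibitem[AG]{AG}
S. Arkhipov and D. Gaitsgory, Differential operators on the loop group via chiral algebras, \emph{Int. Math. Res. Not.} (2002), no. 4, 165--210.

\bibitem[B]{B}
R. J. Blattner, Induced and produced representations of Lie algebras, \emph{Trans. Amer. Math. Soc.} \textbf{144} (1969), 457--474.

\bibitem[BW]{BW}
P. Bowcock and G. M. T. Watts, On the classification of quantum $W$-algebras, \emph{Nuclear Phys. B} \textbf{379} (1992), 63--95.

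\bibitem[DL]{DL}
J. Denef and L. Lipshitz, Power series solutions of algebraic differential equations, \emph{Math. Ann.} \textbf{267} (1984), 213--238.

\bibitem[DGRZ]{DGRZ}
C. Dong, X. Gao, L. Ren and Y. Zhu, Zhu's algebra and $C_2$-cofiniteness of vertex operator algebras, arXiv:2612.50767.

\bibitem[DLM]{DLM}
C. Dong, H. Li and G. Mason, Twisted representations of vertex operator algebras, \emph{Math. Ann.} \textbf{310} (1998), 571--600.

\bibitem[FHL]{FHL}
I. B. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.} \textbf{104} (1993), no. 494.

\bibitem[FZ]{FZ}
I. B. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, \emph{Duke Math. J.} \textbf{66} (1992), 123--168.

\bibitem[GK]{GK}
M. R. Gaberdiel and H. G. Kausch, Indecomposable fusion products, \emph{Nuclear Phys. B} \textbf{477} (1996), 293--318.

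\bibitem[H]{H}
Y.-Z. Huang, \emph{Two-Dimensional Conformal Geometry and Vertex Operator Algebras}, Progress in Mathematics 148, Birkh\"auser, 1997.

\bibitem[HY]{HY}
Y.-Z. Huang and J. Yang, Logarithmic intertwining operators and associative algebras, \emph{J. Pure Appl. Algebra} \textbf{216} (2012), 1467--1492.

\bibitem[J]{J}
J. P. Jones, Universal Diophantine equation, \emph{J. Symbolic Logic} \textbf{47} (1982), 549--571.

\bibitem[K]{K}
V. Kac, \emph{Vertex Algebras for Beginners}, second edition, University Lecture Series 10, Amer. Math. Soc., 1998.

\bibitem[KR]{KR}
S. Kanade and D. Ridout, NGK and HLZ: fusion for physicists and mathematicians, arXiv:1812.10713.

\bibitem[L1]{L1}
H. Li, Symmetric invariant bilinear forms on vertex operator algebras, \emph{J. Pure Appl. Algebra} \textbf{96} (1994), 279--297.

\bibitem[L2]{L2}
H. Li, Determining fusion rules by $A(V)$-modules and bimodules, \emph{J. Algebra} \textbf{212} (1999), 515--556.

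\bibitem[M]{M}
Yu. V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem[N]{N}
W. Nahm, Quasi-rational fusion products, \emph{Internat. J. Modern Phys. B} \textbf{8} (1994), 3693--3702; arXiv:hep-th/9402039.

\bibitem[RR]{RR}
J. Rasmussen and C. Raymond, Galilean contractions of $W$-algebras, arXiv:1701.04437.

\bibitem[T]{T}
K. Tanabe, A generalization of intertwining operators for vertex operator algebras, arXiv preprint, 2016.

\bibitem[ZD]{ZD}
W. Zhang and C. Dong, $W$-algebra $W(2,2)$ and the vertex operator algebra $L(\frac12,0)\otimes L(\frac12,0)$, \emph{Comm. Math. Phys.} \textbf{285} (2009), 991--1004.

\bibitem[Z]{Z}
Y. Zhu, Modular invariance of characters of vertex operator algebras, \emph{J. Amer. Math. Soc.} \textbf{9} (1996), 237--302.

\end{thebibliography}
\end{document}
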